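\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The compressible Euler system with damping and finite mass:\\ sharp tail condition for global well-posedness\\ and relaxation limit}
\author{Claude}
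\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped compressible Euler system in $\R^d$, $d\ge1$, with pressure $A\rho^\gamma$, $\gamma>1$, for a gas of finite mass that fills the whole space. The initial data are smooth, of arbitrary size and without symmetry, with a regular tail and a bounded Mach number. We prove that the classical solution is global for small relaxation times if and only if
\[
\liminf_{|x|\to\infty}|x|^{2d+\frac2{\gamma-1}}\rho_0(x)>0 .
\]
When this condition fails, the solution blows up for every relaxation time, and we find the order of its lifespan. When it holds, the density converges to the solution of the porous medium equation in $L^1$, uniformly in time and at the optimal rate.

The threshold comes from a Barenblatt front that advances into the tail and has to remain subsonic. The main part of the proof shows that, although this front becomes arbitrarily thin, it is never much steeper than the corresponding travelling wave.
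\end{abstract}

\section{Introduction}
\subsection{Presentation of the model}
An isentropic gas subject to friction in $\R^d$, $d\geq1$, is governed by
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\frac1\eps\rho u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\eps>0$ the relaxation time, and $P(\rho)=A\rho^\gamma$ with $\gamma>1$. Multiplying $\rho$ by a constant, we may take $A=(\gamma-1)/\gamma$. We are interested in positive densities of finite mass $M=\int\rho_0\,dx$, so the state at infinity is the vacuum.

On the slow time scale, the unknowns $(\rho^\eps,u^\eps)(t,x)=(\rho,\eps^{-1}u)(\eps^{-1}t,x)$ solve
\begin{equation}\label{Eulereps}
\left\{\begin{aligned}
&\partial_t\rho^\eps+\dv(\rho^\eps u^\eps)=0,\\
&\eps^2\partial_t(\rho^\eps u^\eps)+\eps^2\dv(\rho^\eps u^\eps\otimes u^\eps)+\nabla P(\rho^\eps)+\rho^\eps u^\eps=0.
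\end{aligned}\right.
\end{equation}
Setting $\eps=0$ gives Darcy's law and the porous medium equation
\begin{equation}\label{PME}
\partial_t\N-\Delta P(\N)=0,\qquad \N|_{t=0}=\rho_0 .
\end{equation}

\subsection{Literature review}
Near a constant state with positive density, \eqref{Euler} is well understood. Hsiao and Liu \cite{HL} proved convergence to diffusion waves in one dimension. Global smooth solutions in higher dimensions were studied by Wang and Yang \cite{WY} and by Sideris, Thomases and Wang \cite{STW}. For the relaxation limit we refer to Marcati and Milani \cite{MM}, Coulombel and Goudon \cite{CG}, and Xu and Wang \cite{XW}. Crin-Barat and Danchin \cite{CBD} obtained a convergence rate in hybrid Besov spaces whose low frequencies are measured in $L^p$. Crin-Barat and Song \cite{CBS} extended this theory to all $p\in[2,\infty)$; see \cite{ZSL} for $p<2$. Large smooth data have been treated for isothermal gases by Peng \cite{P} and, with a Poisson coupling, by Peng, Shou and Xu \cite{PSX}. Partially large data are considered in \cite{CHTZZ}. All these smooth solutions stay uniformly away from vacuum.

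For finite mass, Liu \cite{Liu} found explicit solutions that approach the Barenblatt solution of \eqref{PME}. The same behavior was proved for one-dimensional entropy solutions by Huang, Marcati and Pan \cite{HMP} and by Huang, Pan and Wang \cite{HPW}. On the other hand, Liu and Yang \cite{LY} showed that regular solutions with compactly supported density, in the sense of Makino, Ukai and Kawashima \cite{MUK}, are never global, in spite of the damping. The theory of smooth flows of finite mass has therefore focused on the free boundary problem with a physical vacuum, where the sound speed is only H\"older continuous. Global solutions close to the Barenblatt solution were constructed by Luo and Zeng \cite{LZ} in one dimension and by Zeng \cite{Z1,Z2} in higher dimensions. Without damping, Serre \cite{Se} and Grassin \cite{G} obtained global smooth solutions from a sustained linear expansion of the gas, which friction suppresses.

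\subsection{Far-field vacuum and aims of the paper}
The motivation of \cite{CBS} is that the theory of \eqref{Euler} should cover a class of data as close as possible to that of its limit. The basic class for \eqref{PME} consists of integrable densities of any size, and in that class the equation is really degenerate. This leads to the following question.
\begin{quote}
\emph{Which smooth positive densities of finite mass generate global classical solutions of \eqref{Euler} when the friction is strong, and do these solutions follow \eqref{PME} for all times?}
\end{quote}
To our knowledge, no such solution was known for $\gamma>1$ and $d\ge2$. We answer the question for densities with a regular tail. Although \eqref{PME} has a global smooth solution for all of them, the Euler system does not. The criterion involves only the decay of $\rho_0$ at infinity, and the critical exponent is
\[
k_*=2d+\frac2{\gamma-1}.
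\]
For a monatomic gas in $\R^3$, one has $k_*=9$.

\section{Main results}
\subsection{Symmetrization of the system}
From now on we work with \eqref{Eulereps} and drop the superscript $\eps$. Set
\[
\kappa=\gamma-1,\qquad h=\rho^\kappa,\qquad c=2\sqrt{h/\kappa},\qquad v=\eps u,\qquad U=(c,v).
\]
As in \cite{MUK}, $U$ solves a symmetric hyperbolic system,
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\eps\partial_tc+v\cdot\nabla c+\tfrac\kappa2c\dv v=0,\\
&\eps\partial_tv+v\cdot\nabla v+\tfrac\kappa2c\nabla c+\eps^{-1}v=0,
\end{aligned}\right.
\end{equation}
with datum $U_0=(c_0,u_0)$ independent of $\eps$. We introduce the damped mode and the residual in the porous medium equation:
\begin{equation}\label{defW}
\W=u+\nabla h=-\eps^2(\partial_tu+u\cdot\nabla u),\qquad E[h]=\partial_th-\kappa h\Delta h-|\nabla h|^2 .
\end{equation}
Writing $E=E[h]$, the mass equation gives
\begin{equation}\label{residual}
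E=-\W\cdot\nabla h-\kappa h\dv\W,\qquad \partial_t\rho-\Delta P(\rho)=-\dv(\rho\W)=\frac{\rho E}{\kappa h}.
\end{equation}

\subsection{Functional framework}
Let $C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives, and let $\jap x=(1+|x|^2)^{1/2}$. We assume that, for some constant $C$,
\begin{equation}\label{data}
U_0\in C_b^\infty(\R^d),\qquad 0<\rho_0\in L^1(\R^d),\qquad \jap x|\nabla c_0|+|u_0|\le Cc_0 .
\end{equation}
No smallness is required. For example, $\rho_0$ may be any smooth positive function that equals $a(x/|x|)|x|^{-k}$ outside a ball, with $k>d$. By \eqref{data}, the values of $\rho_0$ are comparable on each ball $B(x,|x|/2)$ and on each connected component of $\{r\le|x|\le2r\}$. Consequently
\begin{equation}\label{tail}
C^{-1}\jap x^{-C}\le h_0(x),\qquad h_0(x)=o(|x|^{-d\kappa})\quad\text{as }|x|\to\infty .
\end{equation}

By \cite{K,Ma}, system \eqref{sym} has a unique maximal solution, which belongs to $C_b^\infty([0,T]\times\R^d)$ for every $T$ below its lifespan $T_\eps$. If $T_\eps<\infty$, then $\|U(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T_\eps)$. Along particle paths, $c$ stays positive and
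\begin{equation}\label{mach}
\eps^2\frac{d}{dt}\frac vc+\Big(1-\frac\kappa2\eps\dv v\Big)\frac vc=-\frac\kappa2\eps\nabla c .
\end{equation}
Hence $v/c$ and $\partial_t\log h$ are bounded on $[0,T]\times\R^d$ for $T<T_\eps$.

Finally, we set
\[
\beta=\frac1{d\kappa+2},\qquad \cM(T)=\sup_{|x|\le T^\beta}\frac{1}{\jap x^{d\kappa+1}c_0(x)} .
\]
Note that $\jap x^{d\kappa+1}c_0$ is a constant multiple of $(\jap x^{k_*}\rho_0)^{\kappa/2}$.

\subsection{Main results}
Our first theorem decides between global existence and blow-up.

\begin{thm}\label{thm1}
Let $d\ge1$ and $\gamma>1$, and assume \eqref{data}.
\begin{enumerate}
\item If $\liminf_{|x|\to\infty}|x|^{k_*}\rho_0(x)>0$, there is $\eps_0>0$ such that $T_\eps=\infty$ for all $\eps\le\eps_0$.
\item If $\liminf_{|x|\to\infty}|x|^{k_*}\rho_0(x)=0$, then $T_\eps<\infty$ for all $\eps>0$.
\end{enumerate}
More precisely, for every $\bar\eps>0$ there is a constant $C$ such that, for all $\eps\le\bar\eps$ and $T>0$,
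\begin{equation}\label{lifespan}
\eps\cM(T)\le C^{-1}\ \Longrightarrow\ T_\eps>T,\qquad\qquad \eps\cM(T)\ge C\ \Longrightarrow\ T_\eps\le T .
\end{equation}
\end{thm}

\begin{rem}
Suppose that $\rho_0$ is comparable to $\jap x^{-k}$. For small $\eps$ the solution is global if $d<k\le k_*$, the endpoint included. If $k>k_*$, then $T_\eps$ is comparable to $\eps^{-2/(\beta\kappa(k-k_*))}$.
\end{rem}

\begin{rem}
In \eqref{Euler}, multiplying $U_0$ by $\lambda$ is equivalent, after rescaling time, to multiplying $\eps$ by $\lambda$. So for a fixed friction the data $\lambda U_0$ give global solutions for small $\lambda$ in case 1, and blow up for every $\lambda>0$ in case 2. The blow-up does not need a regular tail: Proposition \ref{blowup} also covers Gaussian and compactly supported data.
\end{rem}

The second theorem concerns the relaxation limit. The data are not assumed to be well prepared.

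\begin{thm}\label{thm2}
In case 1 of Theorem \ref{thm1}, let $\N$ solve \eqref{PME}. There is a constant $C$ such that, for all $\eps\le\eps_0$,
\begin{equation}\label{rate}
\sup_{t\ge0}\|\rho(t)-\N(t)\|_{L^1}+\big\|\dv\big(\rho u+\nabla P(\rho)\big)\big\|_{L^1(\R^+\times\R^d)}\le C\eps,
\end{equation}
and the right-hand side can be replaced by $C\eps^2$ if $u_0=0$. Moreover,
\begin{equation}\label{decay}
\|\rho(t)\|_{L^\infty}\le Ct^{-d\beta},\qquad \|u(t)\|_{L^\infty}+\|\nabla\rho^{\gamma-1}(t)\|_{L^\infty}\le Ct^{\beta-1}\qquad(t\ge1),
\end{equation}
and $t^{d\beta}\|\rho(t)-\rho_B(t)\|_{L^\infty}\to0$ as $t\to\infty$, where $\rho_B$ is the Barenblatt solution of mass $M$.
\end{thm}

\begin{rem}\label{optimal}
The rate $\eps$ is optimal whenever $\dv(\rho_0u_0)\not\equiv0$, and the rate $\eps^2$ is optimal whenever $u_0=0$. See Section \ref{sec:relax}.
\end{rem}

\subsection{Strategy of the proof}
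\subsubsection{Travelling waves and the critical exponent}
The change of variables $U\mapsto\lambda^{-1}U(t,\lambda x)$ preserves \eqref{sym} and \eqref{data}, and modifies $\cM$ by a bounded factor. We use it to normalize the mass so that
\begin{equation}\label{Bar}
\cB:=\rho_B^\kappa=\frac{sR}2\Big(1-\frac{|x|^2}{R^2}\Big)_+,\qquad R(t)=t^\beta,\qquad s(t)=R'(t)=\beta R^{-d\kappa-1}.
\end{equation}
At large times the bulk of the gas should look like $\rho_B$, and its edge moves at speed $s$ into an almost motionless atmosphere of density $\rho_0$. A plane wave of \eqref{Eulereps} that travels at speed $s$ into the state $(\rho_+,0)$ satisfies
\[
\Big(P'(\rho)-\eps^2s^2\frac{\rho_+^2}{\rho^2}\Big)\rho'=-s(\rho-\rho_+).
\]
It is smooth if $\eps^2s^2<P'(\rho_+)$, and it must contain a shock if $\eps^2s^2>P'(\rho_+)$. This is the classical subshock mechanism of relaxation systems \cite{Wh}. Up to constants, $\eps\cM(T)$ is the largest Mach number reached by the front before time $T$, which explains \eqref{lifespan}. We do not determine the best constants in \eqref{lifespan} or the nature of the singularity.

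\subsubsection{Decomposition into three zones}
A subsonic front has width $h_0/s$. The difficulty is that this is much smaller than $R$, so closeness to $\rho_B$ gives no information at that scale. For \eqref{PME} with compactly supported data, fronts are controlled through the comparison principle \cite{CVW,KKV}, which is not available for the Euler system.

We first prove that the solution is regular, and that $E$ is small, in every parabolic cylinder that lasts much longer than $\eps^2$ and on which the density varies by a bounded factor. It then remains to find such a cylinder at every point, and we distinguish three zones.
\begin{itemize}
\item In the \emph{core} $|x|<(1-\theta)R$, we use $L^1$ contraction and the convergence of $\N$ to $\rho_B$.
\item In the \emph{atmosphere}, $E$ decays with the distance to the front. Barriers on backward cones then keep $\rho$ comparable to $\rho_0$.
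\item In the \emph{front}, we show that the changes in the slope of $h$ are summable over all dyadic scales between $h_0/s$ and $R$. A Liouville theorem treats the smallest scale.
\end{itemize}
No loss occurs in the last step, and this is why the endpoint $k=k_*$ is reached.

The blow-up proof combines finite speed of propagation with a virial identity, in the spirit of \cite{Si,MUK,LY}. Sound crosses a very rarefied shell so slowly that the shell confines the gas for longer than the pressure allows.

\subsection{Outline of the paper}
Section \ref{sec:lemmas} contains the statements of three local lemmas. Theorem \ref{thm1} is proved in Section \ref{sec:main} and Theorem \ref{thm2} in Section \ref{sec:relax}. The Appendix recalls some facts on \eqref{PME} and proves the three lemmas.

\section{Local regularity and flatness estimates}\label{sec:lemmas}
We write $D=(\partial_t,\nabla)$. Unless otherwise stated, $C$ depends only on $d$, $\gamma$ and $U_0$.

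\subsection{Intrinsic cylinders}
For $z=(t_0,x_0)$ and $\tau>0$, put $r=\sqrt{h(z)\tau}$ and
\[
U^{z,\tau}(t,x)=h(z)^{-1/2}U(t_0+\tau t,x_0+rx),\qquad Q(z,\tau)=[(t_0-\tau)_+,t_0]\times\bar B(x_0,r).
\]
Then $U^{z,\tau}$ solves \eqref{sym} with parameter $\eps/\sqrt\tau$. We denote the associated unknowns by $h^{z,\tau}$ and $u^{z,\tau}$. We call $Q(z,\tau)$ \emph{$\Lambda$-balanced} if $\Lambda^{-1}\le h/h(z)\le\Lambda$ on it.

Fix $m=d+20$, and define the \emph{regularity time} $\sigma$ by
\begin{gather*}
\cR(z,\tau)=\|\nabla U^{z,\tau}(0)\|_{L^\infty(B_1)}+\|\nabla^mU^{z,\tau}(0)\|_{L^2(B_1)},\\
\sigma(z)=\sup\{\tau:\cR(z,\tau)\le\kappa^{-1/2}\}.
\end{gather*}
We have $\cR(z,a\tau)\le\sqrt a\,\cR(z,\tau)$ for $a\le1$, and $|\nabla U|\le(\kappa\sigma)^{-1/2}$. At $t=0$ we have $\sigma\ge1/C$. For fixed $\tau$ and $T<T_\eps$, the function $\cR(\cdot,\tau)$ is uniformly continuous on $[0,T]\times\R^d$. In particular, if $\sigma\ge4\tau$ on $\R^d$ at some time, then $\sigma\ge\tau$ at nearby times.

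\begin{lem}\label{reg}
For every $\Lambda\ge2$ there is a constant $C(\Lambda)$, nondecreasing in $\Lambda$, with the following property. Suppose that $T<T_\eps$ and $\sigma\ge C(\Lambda)\eps^2$ on $[0,T]\times\R^d$. Let $z=(t,x)$ with $t\le T$, let $\tau\le\max\{1,t\}$, and let $Q(z,\tau)$ be $\Lambda$-balanced.
\begin{enumerate}
\item We have $\sigma(z)\ge\tau/C(\Lambda)$.
\item If $\eps^2\le\tau\le t$, then at the origin
\[
\sum_{k\le3}|D^k(h^{z,\tau},u^{z,\tau})|\le C(\Lambda),\qquad \sum_{k\le2}|D^kE[h^{z,\tau}]|\le C(\Lambda)\frac{\eps^2}{\tau}.
\]
In particular, $|u|,|\nabla h|\le C(\Lambda)\sqrt{h/\tau}$ and $|E|\le C(\Lambda)\eps^2h/\tau^2$ at $z$.
\end{enumerate}
\end{lem}

\subsection{Almost planar fronts}
The next two lemmas concern approximate solutions of the porous medium equation. Let $\alpha=\frac12\min\{1,1/\kappa\}$ and $\cC_r=[-r,0]\times\bar B_r$, and let $e$ be a unit vector.

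\begin{lem}\label{neck}
For every $C_0$ there are $\delta_0\in(0,\frac12]$ and $C$ with the following property. Let $\mu>0$, and let $g$ be smooth and positive on $\cC_1$. Suppose that on $\{g\ge\mu\}$
\[
|Dg-(1,e)|\le\delta_0,\qquad g|D^2g|+g^2|D^3g|\le C_0,\qquad \sum_{k\le2}g^k|D^kE[g]|\le C_0\frac\mu g .
\]
Then $g|D^2g|\le C\big(g^\alpha+(\mu/g)^\alpha\big)$ on $\cC_{1/2}\cap\{g\ge\mu\}$.
\end{lem}

This lemma plays the role of the flatness theorem of Kienzler, Koch and V\'azquez \cite{KKV}. It needs neither an exact solution nor a free boundary, and nothing is assumed where $g<\mu$.

\begin{lem}\label{rigid}
Let $g_n$ be smooth and positive on $\cC_{r_n}$, where $r_n\to\infty$. Suppose that $g_n\to g$ and $g_n^{1/\kappa-1}E[g_n]\to0$ locally uniformly on $(-\infty,0]\times\R^d$. Suppose also that $g$ is $C^1$ on $\{g>0\}$ and that, for some constant $K$,
\[
|Dg-(1,e)|\le Kg^{-\alpha}\ \text{ on }\{g>K\},\qquad g=0\ \text{ on }\{|x|<-t/2-K\}.
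\]
Then $Dg=(1,e)$ on $\{g>0\}$.
\end{lem}

\section{Proof of Theorem \ref{thm1}}\label{sec:main}
The function $\cM$ is bounded in case 1 and unbounded in case 2, so it suffices to prove \eqref{lifespan}. We put $\nu=0$ if $u_0=0$, and $\nu=1$ otherwise.

\subsection{Bounded time intervals}
\begin{prop}\label{short}
For every $t_*\ge1$ there is $K$ such that, for all small $\eps$, we have $T_\eps>t_*$ and, on $[0,t_*]\times\R^d$,
\[
K^{-1}h_0\le h\le Kh_0,\qquad \sigma\ge K^{-1},\qquad |E|\le Kh\Big(\eps^2+\Big(1+\frac\nu\eps\Big)e^{-t/\eps^2}\Big).
\]
\end{prop}
\begin{proof}
Suppose that $|\log(h/h_0)|\le K'$ on $[0,T]$, where $T\le t_*$ and $T<T_\eps$. Since $h_0$ and $\nabla\log h_0$ are bounded, all cylinders $Q(z,1)$ are $\Lambda$-balanced for some $\Lambda=\Lambda(K')$. Suppose also that $\sigma\ge C(\Lambda)\eps^2$ on $[0,T]$. Lemma \ref{reg} improves this to $\sigma\ge1/C(\Lambda)$, and it gives the bound on $E$ for $t\ge1$.

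For $t\le1$ we work with $U^{(0,x),1}$, which is bounded in $C^3(B_1)$ by a constant $K$ depending on $K'$. The equations
\[
\eps^2\partial_tv+v=-\eps(v\cdot\nabla v+\nabla h),\qquad \eps^2\partial_t\W+\W=\eps^2\nabla\partial_th-v\cdot\nabla v
\]
give first $\|v\|_{C^2}+\eps\|\partial_th\|_{C^2}\le K(\eps+\nu e^{-t/\eps^2})$, where we use the $H^m$ bound for the additional derivatives. They then give $\|\W\|_{C^1}\le K(\eps^2+(1+\nu/\eps)e^{-t/\eps^2})$. The bound on $E$ follows from \eqref{residual}.

Thus $\int_0^T\|E/h\|_{L^\infty}dt\le\log2$ for small $\eps$, and the maximum principle yields $h\le2\sup h_0$. Let $y_0$ be a mollification of $\log h_0$ at unit scale, so that $y_0-\log h_0$, $\nabla y_0$ and $\nabla^2y_0$ are bounded. The bounded function $y=\log h-y_0$ solves
\[
\partial_ty-\kappa h\Delta y-\gamma(\nabla h+h\nabla y_0)\cdot\nabla y=h(\kappa\Delta y_0+\gamma|\nabla y_0|^2)+E/h .
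\]
By the maximum principle again, $|\log(h/h_0)|\le C(1+t)$ with $C$ independent of $K'$. We choose $K'=2C(1+t_*)$ and conclude by continuity.
\end{proof}

\subsection{A priori estimates}
We fix the constants in the following order. The number $\delta\in(0,\frac1{10})$ depends only on $d$, $\gamma$ and $U_0$, and is specified in Section \ref{sec:front}. Next, $\theta>0$ is small compared with $\delta$. Let $H=\N^\kappa$. By Lemma \ref{tool} and \eqref{tail}, there is $t_1\ge1$ such that, for $t\ge t_1$,
\begin{equation}\label{t1}
|H-\cB|\le\theta^2sR\ \text{ on }\R^d,\qquad h_0\le\theta^2sR\ \text{ on }\{|x|\ge R/2\}.
\end{equation}
We apply Proposition \ref{short} with $t_*=2t_1$. Finally, $L$ is a large number. \emph{Constants denoted by $K$ may depend on $\delta,\theta,t_1$ but not on $L$. Constants denoted by $F$ may also depend on $L$. None of them depends on $\eps$ or $T$.}

Let $2t_1\le T<T_\eps$ and $\eta=\eps\cM(T)$, and note that $\eps\le C\eta$. We define the exterior region, the front and the atmosphere by
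\[
\cE=\{t_1\le t\le T,\ |x|\ge(1-\theta)R(t)\},\qquad \cF=\cE\cap\{h>Lh_0\},\qquad \cA=\cE\setminus\cF .
\]
The deviation from a plane wave is measured by
\[
f=\Big|\frac{\partial_th}{s^2}-1\Big|+\Big|\frac{\nabla h}{s}+\frac x{|x|}\Big| .
\]
Our bootstrap assumptions are
\begin{align}
&\sigma\ge C(L^3)\eps^2&&\text{on }[0,T]\times\R^d,\tag{H1}\label{H1}\\
&|h-H|\le sR/L&&\text{on }[t_1,T]\times\R^d,\tag{H2}\label{H2}\\
&h\ge h_0/L&&\text{on }\cE,\tag{H3}\label{H3}\\
&f\le\delta&&\text{on }\cF.\tag{H4}\label{H4}
\end{align}

\begin{lem}\label{apriori}
For every sufficiently large $L$ there is $\eta_0>0$ such that, if $\eta\le\eta_0$ and \eqref{H1}--\eqref{H4} hold, then
\[
\sigma\ge4C(L^3)\eps^2,\qquad |h-H|\le sR/(2L),\qquad h\ge2h_0/L
\]
on the same sets, and $f\le\delta/2$ on the larger set $\cE\cap\{h\ge Lh_0/2\}$.
\end{lem}

The proof occupies the rest of this subsection. Throughout, $L$ is large and $\eta$ is small in terms of $L$.

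\subsubsection{Geometry of the zones and regularity}\label{sec:geo}
By \eqref{t1} and \eqref{H2}, $|h-\cB|\le2\theta^2sR$. Hence, for $t_1\le t\le T$,
\begin{equation}\label{size}
h\le sR\ \text{ on }\R^d,\qquad h\ge\frac{\theta sR}8\ \text{ for }|x|\le\Big(1-\frac\theta2\Big)R,\qquad h\le2\theta sR\ \text{ on }\cE .
\end{equation}
On $\cF$ we have $L|\nabla h_0|\le Ch/R\le C\theta s\le\delta s$. Therefore $q=h-Lh_0$ satisfies
\begin{equation}\label{q}
|\partial_tq-s^2|\le\delta s^2,\qquad \Big|\nabla q+s\frac x{|x|}\Big|\le2\delta s\qquad\text{on }\cF=\cE\cap\{q>0\}.
\end{equation}
If we move towards the origin from a point of $\cF$, we stay in $\cF$ as long as we stay in $\cE$, and $h$ increases at a rate at least $s/2$. By \eqref{size}, it follows that $\cF\subset\{|x|\le(1+3\theta)R\}$.

Let $\ell(t,x)$ be the distance from $x$ to $\{y:(t,y)\notin\cA\}$. Then $\ell\le|x|$, and $\ell=0$ outside $\cA$. Take $z_0=(t_0,x_0)\in\cA$ and a segment in $\{t\ge t_1\}$ that ends at $z_0$ and has speed at most $s(t_0)/2$. Since $s$ is decreasing, the segment lies in $\cE$. By \eqref{q}, $q$ increases along it wherever $q>0$. As $q(z_0)\le0$, the whole segment lies in $\cA$. Applying this also to the points of $B(x_0,\ell(z_0))$, we get
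\begin{equation}\label{cone}
\ell(t,x)\ge\ell(z_0)+\tfrac12s(t_0)(t_0-t)-|x-x_0|\qquad(z_0\in\cA,\ t_1\le t\le t_0).
\end{equation}

Define the local time scale
\[
\tau(z)=\frac h{s^2}+\min\Big\{t,\frac{\ell^2}h\Big\}\le Ct .
\]
We claim that $Q(z,\tau(z)/K)$ is $L^3$-balanced for $t_1\le t\le T$. This follows from Proposition \ref{short} if $t\le2t_1$, and from \eqref{size} if $t\ge2t_1$ and $|x|\le(1-\frac34\theta)R$. Suppose then that
\begin{equation}\label{outer}
t\ge2t_1,\qquad |x|\ge(1-\tfrac34\theta)R .
\end{equation}
The cylinder $Q(z,h(z)/(C_1s^2))$ has radius at most $2\theta R/\sqrt{C_1}$. For a large $C_1$ independent of $\delta$, $\theta$ and $L$, it lies in $\cE$, and on it $|h_0-h_0(x)|\le h_0(x)/4$ and $|q_+-q_+(z)|\le h(z)/4$, by \eqref{q}. So $G=\max\{h,Lh_0\}=Lh_0+q_+$ stays between $G(z)/2$ and $3G(z)/2$. Since $L^{-2}G\le h\le G$ by \eqref{H3}, this cylinder is $2L^2$-balanced. If $h(z)\ge4Lh_0(x)$, then $h=G$ on it, and so
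\begin{equation}\label{twobal}
Q\big(z,h(z)/(C_1s^2)\big)\text{ is $2$-balanced if \eqref{outer} holds and }h(z)\ge4Lh_0(x).
\end{equation}
If $\ell(z)>0$, the cylinder $Q(z,\frac14\min\{t,\ell^2/h\})$ lies in $\cA$ by \eqref{cone}, and its radius is at most $|x|/2$. It is therefore $CL^2$-balanced. This proves the claim.

By the definition of $\cM$,
\begin{equation}\label{subsonic}
\eps^2s^2\le C\eta^2h_0(x)\qquad\text{for }R/2\le|x|\le2R,\quad t_1\le t\le T.
\end{equation}
In the core we have $\tau\ge t/K$ by \eqref{size}. For $|x|\ge2R$ we have $\ell\ge R/2$, and again $\tau\ge t/K$. Elsewhere $\tau\ge h_0/(Ls^2)$. Thus $\eps^2/\tau\le F\eta^2$ everywhere, and Lemma \ref{reg} gives
\begin{equation}\label{point}
\sigma\ge\frac{\tau}{F}\ge\frac{\eps^2}{F\eta^2},\qquad |u|+|\nabla h|\le Fs,\qquad |E|\le F\frac{\eps^2h}{\tau^2}\le F\frac{\eta^2h}{\tau}
\end{equation}
on $[t_1,T]\times\R^d$. Together with Proposition \ref{short}, this improves \eqref{H1}. We also record that
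\begin{equation}\label{tauA}
\tau\ge F^{-1}\min\Big\{t,\frac{(w+\ell)^2}{h_0}\Big\}\ \text{ on }\cA,\qquad\text{where } w(x)=|x|^{d\kappa+1}h_0(x).
\end{equation}

\subsubsection{Comparison with the porous medium equation}\label{sec:L1}
We claim that
\begin{equation}\label{source}
\int_0^T\!\!\int_{\R^d}\frac{\rho|E|}{h}\,dx\,dt\le K\nu\eps+F\eta^2 .
\end{equation}
Proposition \ref{short} handles $[0,t_1]$. By \eqref{point}, it remains to bound the integral of $\rho\tau^{-2}$ over $[t_1,T]\times\R^d$ by $F\cM(T)^2$. The core and the set $\{|x|\ge2R\}$ contribute at most $KM\int_1^\infty t^{-2}dt$. In the remaining region we fix $x$ and integrate in time. There $s$ is comparable to $s_x=|x|^{-d\kappa-1}$.

On $\cA$ we have $\rho\le F\rho_0$. By \eqref{cone}, $\ell(t,x)\ge s_x(t_x-t)/C$, where $t_x$ is the last time at which $(t,x)\in\cA$. Hence \eqref{tauA} and \eqref{subsonic} give
\[
\int\rho\tau^{-2}dt\le F\rho_0\Big(1+\frac{h_0^2}{s_xw^3}\Big)=F\rho_0\Big(1+\frac{s_x^2}{h_0}\Big)\le F\cM(T)^2\rho_0 .
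\]
The times at which $(t,x)\in\cF$ form an interval, on which $\tau=h/s^2$ and $\partial_th\ge s^2/2$. So, over these times,
\[
\int\rho\tau^{-2}dt\le Cs_x^2\int_{h_0(x)}^{C|x|^{-d\kappa}}y^{\frac1\kappa-2}\,dy .
\]
If $\kappa>1$, this is at most $Cs_x^2\rho_0/h_0\le C\cM(T)^2\rho_0$. If $\kappa\le1$, it is at most $C|x|^{-d-d\kappa-2}\log(2+|x|)$, by \eqref{tail}. Integrating over $|x|\ge1/2$ proves \eqref{source}.

By \eqref{residual} and the $L^1$ contraction in Lemma \ref{tool},
\begin{equation}\label{L1}
\sup_{t\le T}\|\rho(t)-\N(t)\|_{L^1}\le K\nu\eps+F\eta^2 .
\end{equation}
For $t\ge t_1$, the functions $R^{d\kappa}h(t,R\,\cdot)$ are bounded and $F$-Lipschitz. The functions $R^{d\kappa}H(t,R\,\cdot)$ are bounded and equicontinuous, by Lemma \ref{tool} and scaling. Therefore $R^d(\rho-\N)(t,R\,\cdot)$ has a modulus of continuity independent of $t$ and $\eps$, while its $L^1$ norm is at most $F\eta$. It thus tends to $0$ uniformly as $\eta\to0$. This improves \eqref{H2}.

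\subsubsection{Estimates in the atmosphere}
We prove that, with $K$ independent of $L$,
\begin{equation}\label{atm}
h\ge h_0/K\ \text{ on }\cE,\qquad\qquad h\le Kh_0\ \text{ on }\cA\cap\{\ell\ge KLh_0/s\}.
\end{equation}
The first inequality improves \eqref{H3}, and it is trivial on $\cF$.

Fix $z_0=(t_0,x_0)\in\cA$. Put $b=h_0(x_0)$, $s_0=s(t_0)$ and $\mathcal Z=[t_1,t_0]\times\bar B(x_0,|x_0|/2)$, and note that $s_0t_0\le|x_0|$. On this ball, $h_0$ and $h(t_1,\cdot)$ lie strictly between $b/K_1$ and $K_1b$, for some $K_1\geq1$ independent of $z_0$ and $L$. By \eqref{point} and \eqref{tauA},
\begin{equation}\label{EA}
|E|\le F\eta^2\Big(\frac b{t^2}+\frac{b^2}{(b/s_0+\ell)^2}\Big)\qquad\text{on }\cA\cap\mathcal Z .
\end{equation}
The function $\psi(y)=\sqrt{1+y^2}-y$ satisfies
\[
2y_-\le\psi\le1+2y_-,\qquad \frac1{2(1+y_+^2)}\le-\psi'\le2,\qquad 0<(1+\psi)\psi''\le3|\psi'| .
\]
For parameters $r\ge W>0$, set
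\[
\xi=\frac{s_0}4(t_0-t)+r-\sqrt{r^2+|x-x_0|^2},\qquad \Psi=\psi(\xi/W),\qquad \Theta=\frac b{t^2}+\frac{b^2|\psi'(\xi/W)|}{W^2}.
\]
Then $\Psi(z_0)=1$, and
\begin{equation}\label{Psi}
\partial_t\Psi=\frac{s_0|\psi'|}{4W},\qquad |\nabla\Psi|^2+|\Delta\Psi|\le\frac{C|\psi'|}{W^2},\qquad \Psi|\Delta\Psi|\le\frac{C|\psi'|}{W^2}\ \text{ if }\xi\ge-r .
\end{equation}
Also, $\ell\ge\ell(z_0)+\xi-r$ by \eqref{cone}. In both applications below we will have $W\le Kb/s_0$ and $\xi\le\ell+W$. Then \eqref{EA} implies
\begin{equation}\label{ETheta}
|E|\le F\eta^2\Theta\qquad\text{on }\cA\cap\mathcal Z .
\end{equation}

\emph{Lower bound.} Take $r=W=C_2b/s_0$ and
\[
\underline h=\frac b{2K_1}\Big(1+\frac1t-\frac\Psi2\Big)\le\frac b{K_1}.
\]
For $C_2=C_2(d,\gamma)$ large, \eqref{Psi} gives $E[\underline h]\le-\Theta/(2K_1)$ wherever $\underline h>0$. By \eqref{t1}, $W\le C_2\theta^2R(t_0)\le|x_0|/12$. On the lateral boundary of $\mathcal Z$ we therefore have $\xi\le-2W$ and $\underline h\le0$. At $t=t_1$ we have $\underline h<h$.

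Suppose that $h$ touches $\underline h$ in $\mathcal Z$ for a first time $t$. At the contact point, $h\le b/K_1<h_0$ and $h\le b\le\theta^2s(t)R(t)$, because $sR$ is decreasing. By \eqref{size}, this point lies in $\cA$. There $E\le E[\underline h]$, which contradicts \eqref{ETheta}. Hence $h(z_0)\ge b/(4K_1)$.

\emph{Upper bound.} Take $W=C_2K_1b/s_0$ and $r=K_1LW$, and suppose that $\ell(z_0)\ge16r$. The set $\{\xi\ge-r,\ t_1\le t\le t_0\}$ lies in $\cA$, since $\ell\ge\xi+15r$. It lies in $\mathcal Z$, since $|x-x_0|\le s_0t_0/4+2r\le3|x_0|/8$ on it. On this set, the function
\[
\overline h=b\Big(K_1\Big(2-\frac1t\Big)+\Psi\Big)
\]
satisfies $E[\overline h]\ge\Theta$, by \eqref{Psi}. We have $\overline h>h$ at $t=t_1$, and $\overline h\ge2K_1Lb>h$ where $\xi=-r$. A first contact would again contradict \eqref{ETheta}. Hence $h(z_0)\le3K_1b$, and \eqref{atm} is proved.

\subsubsection{Estimates in the front}\label{sec:front}
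At the points considered in \eqref{twobal}, Lemma \ref{reg} with $\Lambda=2$ gives
\begin{equation}\label{frontreg}
\begin{aligned}
|\partial_t^i\nabla^jh|&\le Ch\,(s^2/h)^i(s/h)^j&&(i+j\le3),\\
|\partial_t^i\nabla^jE|&\le C\eps^2s^4h^{-1}(s^2/h)^i(s/h)^j&&(i+j\le2).
\end{aligned}
\end{equation}
Here $C$ does not depend on $\delta$, $\theta$ or $L$. It determines the constant $C_0$ with which Lemma \ref{neck} is applied below, and we fix $\delta=\delta_0/10$.

Suppose that the last assertion of Lemma \ref{apriori} fails. Then there are numbers $L_n\to\infty$, solutions $h_n$ satisfying \eqref{H1}--\eqref{H4}, and points $z_n=(t_n,x_n)\in\cE$ such that
\begin{equation}\label{bad}
\lambda_n:=h_n(z_n)\ge\tfrac12L_nh_0(x_n),\qquad f(z_n)>\delta/2 .
\end{equation}
We may take $\eta_n$ as small as we wish in terms of $L_n$. We write $R_n=R(t_n)$ and $s_n=s(t_n)$, and we pass to subsequences freely.

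\emph{Step 1: the scale $R_n$.} By \eqref{atm} and \eqref{size}, $\ell(z_n)\le K\lambda_n/s_n\le KR_n$, so $|x_n|\le KR_n$. Since $h_0(x_n)\le2/L_n$, it follows that $t_n\to\infty$. By \eqref{H2} and Lemma \ref{tool},
\begin{equation}\label{macro}
R_n^{d\kappa}h_n(t_nt,R_nx)\longrightarrow\cB(t,x)\qquad\text{uniformly on }[\tfrac12,1]\times\R^d .
\end{equation}
By Lemma \ref{reg} with $\Lambda=2$, the convergence is in $C^1$ on compact subsets of $\{\cB>0,\ \frac12<t\le1\}$. If $\lim|x_n|/R_n<1$, formula \eqref{Bar} gives $\lim f(z_n)\le C\theta<\delta/2$, contrary to \eqref{bad}.

So $\lim|x_n|/R_n\ge1$. Then $\lambda_n=o(s_nR_n)$ and $\ell(z_n)=o(R_n)$, and there are points $(t_n,x_n')\in\cF$ with $|x_n'-x_n|=o(R_n)$. From $x_n'$, the function $h_n$ increases inwards at a rate at least $s_n/2$, and it is $o(s_nR_n)$ on $|x|=R_n$. Thus $|x_n'|\le(1+o(1))R_n$. We conclude that $x_n/R_n\to\omega$ for some unit vector $\omega$.

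\emph{Step 2: the intermediate scales.} Set
\[
r_n=\frac{\theta R_n}2,\qquad \tilde h_n(t,x)=\frac{h_n(t_n+r_nt/s_n,\,x_n+r_nx)}{s_nr_n},\qquad \mu_n=\frac{8L_nh_0(x_n)}{s_nr_n}.
\]
For large $n$, the points of $\cC_1\cap\{\tilde h_n\ge\mu_n\}$ correspond to points that satisfy \eqref{outer} and $h_n\ge4L_nh_0$. There, \eqref{H4} gives $|D\tilde h_n-(1,-\omega)|\le2\delta+C\theta\le\delta_0$, and \eqref{subsonic} gives $\eps_n^2s^2/h_n\le\mu_n/\tilde h_n$. In view of \eqref{frontreg}, Lemma \ref{neck} applies.

Let $z_n'\to0$ with $\tilde h_n(z_n')\ge\mu_n$, and let $0<a<1/4$. On the segment from $z_n'$ to $z_n''=z_n'-(0,a\omega)$, the function $\tilde h_n$ increases at a rate between $1/2$ and $2$. Integrating the bound of Lemma \ref{neck} along this segment, we find
\[
|D\tilde h_n(z_n')-D\tilde h_n(z_n'')|\le C\big(\tilde h_n(z_n')+a\big)^\alpha+C\big(\mu_n/\tilde h_n(z_n')\big)^\alpha .
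\]
By Step 1, $\tilde h_n(z_n')\to0$ and $\lim|D\tilde h_n(z_n'')-(1,-\omega)|\le Ca$. Letting $a\to0$ gives
\begin{equation}\label{slope}
\limsup_n|D\tilde h_n(z_n')-(1,-\omega)|\le C\limsup_n\big(\mu_n/\tilde h_n(z_n')\big)^\alpha .
\end{equation}
In particular, $\lambda_n/(L_nh_0(x_n))$ is bounded. Otherwise \eqref{slope} with $z_n'=0$ would contradict \eqref{bad}.

\emph{Step 3: the smallest scale.} Let $\tau_n=\lambda_n/s_n^2=o(t_n)$ and
\[
g_n(t,x)=\lambda_n^{-1}h_n(t_n+\tau_nt,\,x_n+s_n\tau_nx).
\]
Consider a fixed compact subset of $\{t\le0\}$ and large $n$. On it, $g_n\le3+C(|t|+|x|)$ by \eqref{q} and \eqref{bad}. Moreover, $g_n\ge L_n^{-3}$ by \eqref{H3} and Step 2, and $|E[g_n]|\le F(L_n)\eta_n^2$ by \eqref{point}. By our choice of $\eta_n$, we get $g_n^{1/\kappa-1}E[g_n]\to0$ locally uniformly.

Lemma \ref{tool} now shows that $g_n\to g$ locally uniformly, with $g(0)=1$. By Lemma \ref{reg} with $\Lambda=2$, the convergence is locally $C^1$ on $\{g>0\}$. Since $\mu_ns_nr_n\le16\lambda_n$, estimate \eqref{slope} gives $|Dg-(1,-\omega)|\le Cg^{-\alpha}$ on $\{g>16\}$.

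The point $(t_n-2\tau_n,x_n)$ lies in $\cA$. Indeed, otherwise \eqref{q} would give $h_n(z_n)>2(1-\delta)\lambda_n$. By \eqref{cone} and \eqref{atm}, we have $g_n\le K/L_n$ on compact subsets of $\{|x|<-t/2-K\}$, so $g$ vanishes on this cone. Lemma \ref{rigid} yields $Dg(0)=(1,-\omega)$. Therefore $f(z_n)\to0$, which contradicts \eqref{bad}. This completes the proof of Lemma \ref{apriori}. \qed

\subsection{Global well-posedness}
We prove the first implication in \eqref{lifespan}. Fix $L$ as in Lemma \ref{apriori}, larger than the constant of Proposition \ref{short}, and let $\eps\cM(T)$ be small. If $T\le2t_1$, we conclude by Proposition \ref{short}. Otherwise, consider the times $T'\in[2t_1,T]$ with $T'<T_\eps$ up to which \eqref{H1}--\eqref{H4} hold.

The time $2t_1$ is one of them. Indeed, $\cF$ is then empty, \eqref{H1} and \eqref{H3} follow from Proposition \ref{short}, and \eqref{H2} follows from the same proposition by the last argument of Section \ref{sec:L1}. The set of these times is relatively closed, because $\cF$ is defined by a strict inequality.

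It is also relatively open. The functions $h$, $H$, $\log h$, $f$ and $\cR(\cdot,\tau)$ are continuous in time, uniformly in $x$. So if $t$ is slightly larger than $T'$ and $(t,x)\in\cF$, then $(T',x)\in\cE\cap\{h\ge Lh_0/2\}$, and Lemma \ref{apriori} gives $f(t,x)\le\delta$. The other three assumptions persist for the same reason.

Hence \eqref{H1}--\eqref{H4} hold at all these times. By \eqref{H1}, \eqref{size} and \eqref{point}, $U$ stays bounded in $W^{1,\infty}$. Therefore $T_\eps>T$.

\subsection{Blow-up}
The following statement does not use \eqref{data}.

\begin{prop}\label{blowup}
Let $U_0\in C_b^\infty$ with $c_0\ge0$ and $0<M<\infty$, and let $\bar\eps>0$. There is $C_*$ with the following property. If $\eps\le\bar\eps$, $r\ge C_*$, and
\[
|U_0|\le a:=\frac{\eps}{C_*r^{d\kappa+1}}
\]
on a connected component $S$ of $\{r\le|x|\le2r\}$, then $T_\eps\le C_*r^{1/\beta}$.
\end{prop}
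\begin{proof}
If $d=1$, we may assume that $S=[r,2r]$. Suppose that $T_\eps>t_r:=C_3r^{1/\beta}$, where $C_3$ will be fixed in terms of $d$, $\gamma$ and $M$. Below, $o(1)$ refers to $r\to\infty$ and is uniform in $\eps\le\bar\eps$ and $C_*\ge1$.

\emph{Step 1: the shell stays rarefied.} Multiply $U_0$ by a cut-off at scale $r$ that is supported in $S$ and equals $1$ on $S\cap\{1.1r\le|x|\le1.9r\}$. Let $\check U$ be the solution of \eqref{sym} with this datum. The datum is bounded by $a$, and its derivatives are bounded uniformly in $r$. Since $2(d\kappa+1)>1/\beta$, interpolation shows that $X_0=\|\check U(0)\|_{C^m}$ satisfies $X_0^2t_r=o(1)$.

Let $\|\cdot\|_y$ be the $H^m$ norm for the measure $e^{-2\jap{x-y}}dx$, and let $X=\sup_y\|\check U\|_y$. In the symmetric energy estimate for \eqref{sym}, every cubic term contains $\check v$ or one of its derivatives. Therefore
\[
\frac d{dt}\|\check U\|_y^2+\frac2{\eps^2}\|\check v\|_y^2\le\frac C\eps X^2\|\check v\|_y\le\frac1{\eps^2}\|\check v\|_y^2+CX^4 .
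\]
So $\check U$ exists on $[0,t_r]$, with $X\le CX_0$. The second equation of \eqref{sym} gives $\|\check v\|_{C^1}\le CX_0e^{-t/\eps^2}+C\eps X_0^2$, and hence $\eps^{-1}\int_0^{t_r}\|\dv\check v\|_{L^\infty}dt=o(1)$. Integrating \eqref{sym} along particle paths, we obtain $0\le\check c\le2a$, and then $|\check v|\le2a$.

The characteristic speeds of $\check U$ are thus at most $Ca/\eps$, and $Cat_r/\eps\le r/10$ if $C_*$ is large. The difference $U-\check U$ solves a linear symmetric system whose principal coefficients are those of $\check U$. By the energy estimate in cones, $U=\check U$ on $[0,t_r]\times S'$, where $S'=S\cap\{1.2r\le|x|\le1.8r\}$. On that set,
\begin{equation}\label{wall}
P(\rho)+\rho|v|^2\le Ca^{2\gamma/\kappa}=o(r^{-d\gamma}).
\end{equation}

\emph{Step 2: the gas must spread.} Let $\Omega=B_{1.2}$ if $d\ge2$, and $\Omega=(-\infty,1.2)$ if $d=1$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\Omega$, and supported within distance $0.6$ of $\Omega$. Put $\phi(x)=e^{x_1/r}\zeta(x/r)$ and $I=\int\rho\phi\,dx\le e^2M$. By \eqref{Eulereps},
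\[
\eps^2I''+I'=J:=\int\big(P(\rho)\Delta\phi+\rho\nabla^2\phi(v,v)\big)\,dx,
\]
so that
\begin{equation}\label{virial}
I(t)=I(0)+\eps(1-e^{-t/\eps^2})\int\rho_0u_0\cdot\nabla\phi\,dx+\int_0^t\big(1-e^{-(t-t')/\eps^2}\big)J(t')\,dt' .
\end{equation}
On $r\Omega$ we have $\nabla^2\phi\ge0$ and $\Delta\phi=r^{-2}\phi$. The rest of the support of $\phi$ lies in $S'$. Since $\int\phi\le Cr^d$, H\"older's inequality and \eqref{wall} give
\[
J\ge r^{-1/\beta}\big(I^\gamma/C-o(1)\big)\qquad\text{on }[0,t_r].
\]
The first two terms in \eqref{virial} add up to $M+o(1)$. Hence $I\ge M/2$ on $[0,t_r]$, and then $I(t_r)\ge C_3M^\gamma/C$. For $C_3$ large, this contradicts $I\le e^2M$.
\end{proof}

Assume now \eqref{data}, and let $\eps\cM(T)\ge C'$. For fixed $\lambda$, the values $c_0(x)$ and $c_0(\lambda x)$ are comparable. So there is $x_0$ with $C_*|x_0|^{1/\beta}\le T$ and $\jap{x_0}^{d\kappa+1}c_0(x_0)\le C\eps/C'$. If $C'$ is large, this forces $|x_0|\ge C_*$, and by \eqref{data} the hypothesis of Proposition \ref{blowup} holds with $r=|x_0|$. Thus $T_\eps\le T$, and Theorem \ref{thm1} is proved. \qed

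\section{Proof of Theorem \ref{thm2}}\label{sec:relax}
Here $\cM$ is bounded, so $\eta\le C\eps$, and the estimates of Section \ref{sec:main} hold for all $T$ with one fixed $L$. Inequality \eqref{rate} and its improvement for $u_0=0$ follow from \eqref{residual}, \eqref{source} and \eqref{L1}. For $t\ge t_1$, the bounds \eqref{decay} are contained in \eqref{size} and \eqref{point}. For $1\le t\le t_1$, they follow from Proposition \ref{short} and Lemma \ref{reg}.

Next, compare $\rho$ with the solution of the porous medium equation that equals $\rho(t_0)$ at time $t_0$. That solution has mass $M$, so Lemma \ref{tool} gives
\[
\limsup_{t\to\infty}\|\rho(t)-\rho_B(t)\|_{L^1}\le\int_{t_0}^\infty\|\dv(\rho\W)\|_{L^1}\,dt .
\]
The right-hand side tends to $0$ as $t_0\to\infty$. By \eqref{decay}, the functions $R^d\rho(t,R\,\cdot)$ are equicontinuous. Their convergence to $\rho_B(1)$ in $L^1$ is therefore uniform, which proves the theorem. \qed

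\medskip
To justify Remark \ref{optimal}, apply \eqref{virial} at $t=\eps^2$ with an arbitrary $\phi\in C_c^\infty$. At that time,
\[
\int(\rho-\N)\phi\,dx=\eps(1-e^{-1})\int\rho_0u_0\cdot\nabla\phi\,dx+O(\eps^2).
\]
If $u_0=0$, then $v=O(\eps)$, and the same quantity equals $-\eps^2(1-e^{-1})\int P(\rho_0)\Delta\phi\,dx+o(\eps^2)$. The positive integrable function $P(\rho_0)$ is not harmonic, so the leading term is nonzero for some $\phi$.

\appendix
\section{Toolbox and proof of the local estimates}
\subsection{Toolbox}
\begin{lem}\label{tool}
\begin{enumerate}
\item \emph{(Kato's inequality; see \cite{V}.)} If $n_1,n_2$ are smooth and positive and $\partial_tn_i-\Delta P(n_i)=S_i$, then, in the sense of distributions,
\[
\partial_t(n_1-n_2)_+\le\Delta\big(P(n_1)-P(n_2)\big)_++|S_1-S_2| .
\]
If they are defined on $[0,T]\times\R^d$ and bounded in $L^1\cap L^\infty$, then
\[
\|(n_1-n_2)(t)\|_{L^1}\le\|(n_1-n_2)(0)\|_{L^1}+\int_0^t\|S_1-S_2\|_{L^1}\,dt'.
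\]
\item \emph{(\cite{DiB}.)} The smooth functions on $\cC_1$ with $0<n\le\Lambda$ and $|\partial_tn-\Delta P(n)|\le1$ have a common modulus of continuity on $\cC_{1/2}$.
\item \emph{(\cite[Chapters 9 and 18]{V}.)} If $\rho_0$ is positive, continuous, bounded and integrable, the solution of \eqref{PME} is smooth and positive for $t>0$, and $\N\le Ct^{-d\beta}$. If $\rho_B$ has the same mass, then
\[
\|\N(t)-\rho_B(t)\|_{L^1}+t^{d\beta}\|\N(t)-\rho_B(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty.
\]
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{reg}}
We combine a point selection and Liouville argument, of the type used in \cite{PQS}, with a localized form of the usual energy and cross-term estimates for \eqref{sym} (see for instance \cite{CBD,CBS}). If $C(\Lambda)$ is large, the assumption on $\sigma$ makes $\eps\|\nabla U\|_{L^\infty}$ small. Then \eqref{mach} and \eqref{data} give the scale-invariant bound $|v|\le Cc$. In this proof, constants may depend on $\Lambda$.

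\emph{Step 1: point selection.} In the variables of $U^{z,\tau}$, let $\mathsf d=1-\max\{|t|^{1/2},|x|\}$. We claim that $\mathsf d^2/\sigma$ is bounded on the cylinder by a constant depending only on $\Lambda$ and the data. This implies the first assertion.

If not, there is a sequence of solutions and cylinders with $\sigma\ge n\eps^2$ and $n\le\sup\mathsf d^2/\sigma<\infty$. Choose a point $z_n$ at which $\mathsf d^2/\sigma$ exceeds half of its supremum. Then $\sigma\ge\sigma(z_n)/8$ on the backward parabolic cylinder of radius $\mathsf d(z_n)/2$ with vertex $z_n$.

Rescale at $z_n$ with the time scale $\sigma(z_n)$, and omit the index $n$ from the solutions. We obtain solutions of \eqref{sym} with $\eps\to0$ on $[-a_n,0]\times B_{r_n}$, where $r_n\to\infty$, such that
\begin{equation}\label{A1}
\Lambda^{-2}\le h\le\Lambda^2,\qquad \|U(t)\|_{H^m(B)}\le C\ \text{ on unit balls }B,\qquad \cR(0,1)=\kappa^{-1/2}.
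\end{equation}
Along a subsequence, either $a_n\to\infty$ or $a_n\to a<\infty$. In the second case, $-a_n$ is the initial time, and so the original $\tau$ is at most $1$. The total time scale then tends to $0$, and $U_0\in C_b^\infty$ implies that $\nabla U(-a_n)\to0$ in $C^{m}_{\rm loc}$.

\emph{Step 2: lower-order norms.} Let $\Pi(t)=1+\eps^{-1}e^{-(t+a_n)/\eps^2}$. Its integral over an interval $I$ is at most $|I|+\eps$. On unit balls, $\eps^2\partial_tv+v=O(\eps)$ in $H^{m-1}$. Hence
\begin{equation}\label{A2}
v(t)=e^{-(t+a_n)/\eps^2}v(-a_n)+O(\eps),\qquad \eps^{-1}\|v\|_{H^{m-1}}+\|\partial_tc\|_{H^{m-2}}\le C\Pi .
\end{equation}
So $\rho$ converges locally uniformly along a subsequence, together with its gradient. Away from the initial time, $u$ is bounded and $\W=-\eps\partial_tv-v\cdot\nabla v\to0$ in distributions. The limit is therefore a bounded weak solution, on all of $\R^d$, of the uniformly parabolic equation $\partial_t\rho=\dv(P'(\rho)\nabla\rho)$.

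This limit is constant. If $a_n\to\infty$, this follows from the De Giorgi--Nash estimate on large cylinders. If $0<a<\infty$, it follows from the maximum principle, since the initial value is constant. If $a=0$, it follows from \eqref{A2}. By \eqref{A1}, \eqref{A2} and interpolation,
\begin{equation}\label{A3}
\sup_{I_n}\|\nabla U\|_{H^{m-2}(B_2)}\to0,\qquad\text{where } I_n=[-\min\{a_n,1\},0].
\end{equation}

\emph{Step 3: the top-order norm.} Let $\chi\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$. For $k\in\{m-1,m\}$, put
\[
X_k=\|\nabla U\|_{H^{k-1}(B_2)},\qquad Y_k=\|\chi\nabla^kU\|_{L^2}^2,\qquad Z_k=\eps^{-1}\|\chi\nabla^kv\|_{L^2}.
\]
Apply $\nabla^k$ to \eqref{sym} and test with $\eps^{-1}\chi^2\nabla^kU$. After integration by parts, the transport terms are bounded by $C\eps^{-1}\|v\|_{W^{1,\infty}}X_k^2\le C\Pi X_k$, and the acoustic terms by $CZ_kX_k$.

In the first equation, the commutators are products $\nabla^iv\nabla^jc$ with $i+j=k+1$ and $i,j\ge1$. They contribute $CZ_kX_k$ if $i=k$, and $C\Pi X_k$ if $i<k$, by \eqref{A2}. In the second equation, the commutators are $O(X_k)$ in $L^2$, and they contribute $CZ_kX_k$. Thus
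\begin{equation}\label{A4}
Y_k'+Z_k^2\le C\Pi X_k .
\end{equation}
Together with \eqref{A3}, this shows that $\int_{I_n}Z_{m-1}^2\to0$ and $\int_{I_n}Z_m^2\le C$.

Next, apply $\partial^\iota$ with $|\iota|=m-1$ to the second equation, and test with $\chi^2\nabla\partial^\iota c$. The term $\eps\int\chi^2\partial^\iota v\cdot\nabla\partial^\iota\partial_tc$ is integrated by parts, using that $\eps\partial^\iota\partial_tc$ is bounded in $L^2(B_2)$. We get
\[
\frac1C\|\chi\nabla\partial^\iota c\|_{L^2}^2+\eps\frac d{dt}\int\chi^2\partial^\iota v\cdot\nabla\partial^\iota c\,dx\le C(Z_{m-1}+\eps Z_m+X_{m-1}).
\]
It follows that $\int_{I_n}Y_m\to0$.

By \eqref{A4}, $Y_m(0)\le Y_m(t)+C(|t|+\eps)$ for $t\in I_n$. If $a_n\to0$, we take $t=-a_n$. Otherwise we average over an arbitrarily short interval ending at $0$. In both cases $Y_m(0)\to0$. With \eqref{A3}, this gives $\cR(0,1)\to0$, which contradicts \eqref{A1}. The claim of Step 1 is proved.

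\emph{Step 4: time derivatives.} Let $\eps^2\le\tau\le t$, and work with $U^{z,\tau}$. Its parameter, which we again call $\eps$, is at most $1$. By the claim, $U$ is bounded in $C^{19}(B_{1/2})$ for $-\frac14\le t\le0$. Since $\eps^2\partial_tu+u=-\nabla h-v\cdot\nabla v$, the velocity $u$ is bounded in $C^{18}$ after a delay of $1/100$.

Suppose that $\partial_t^j(h,u)$ is bounded in $C^k$ for $j\le i$. By the equations, $\partial_t^{i+1}h$ and $\eps^2\partial_t^{i+1}u$ are bounded in $C^{k-1}$. Hence $(\eps^2\partial_t+1)\partial_t^{i+1}u$ is bounded in $C^{k-2}$, and so is $\partial_t^{i+1}u$ after a further delay of $1/100$. After four such steps, $(h,u)$ is bounded in $C^4_{t,x}$ near the origin. The second assertion now follows from \eqref{defW} and \eqref{residual}. \qed

\subsection{Proof of Lemma \ref{neck}}
We follow the idea of proving Schauder estimates by scaling \cite{Sim}, and take $e=e_d$.

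\emph{Step 1: reduction to a linear equation.} Let $\mathsf d=1-\max\{|t|,|x|\}$ and $\varpi=(g/\mathsf d)^\alpha+(\mu/g)^\alpha$. It suffices to bound the maximum $S$ of $g|D^2g|/\varpi$ over $\{g\ge\mu\}$. If the lemma is false, there are functions with $\delta_0\to0$ and $S\to\infty$. Let $z_n$ be a maximum point, and put $a_n=(g|D^2g|)(z_n)\le C_0$. Then $\varpi(z_n)\to0$.

Set $g_n(z)=g(z_n+g(z_n)z)/g(z_n)$ and $y=1+t+x_d$. The rescaled domains exhaust $\{t\le0\}$, and the rescaled threshold $\mu$ tends to $0$. Integrating $Dg_n$ along segments from the origin, we see that on compact subsets of $\{y>0,\ t\le0\}$ the hypotheses hold for large $n$, $g_n$ is bounded in $C^3$, and $g_n\to y$. On such sets, the choice of $z_n$ gives
\[
g_n|D^2g_n|\le(1+o(1))\,a_n\,(g_n^\alpha+g_n^{-\alpha}),\qquad \|E[g_n]\|_{C^2}=O\big(\mu/g(z_n)\big)=o(a_n).
\]

The affine function $p_n=1+|\nabla g_n(0)|^2t+\nabla g_n(0)\cdot x$ satisfies $E[p_n]=0$. So $\phi_n=(g_n-p_n)/a_n$ solves
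\[
\partial_t\phi_n=\kappa g_n\Delta\phi_n+\nabla(g_n+p_n)\cdot\nabla\phi_n+E[g_n]/a_n .
\]
At the origin, $\phi_n$ and $\nabla\phi_n$ vanish, $|D^2\phi_n|=1$, and $\partial_t\phi_n$ is bounded by the equation. Thus $\phi_n$ is locally bounded in $C^2$. Interior Schauder estimates, applied to the equation and to its first derivatives, give a subsequence that converges in $C^2_{\rm loc}$. In the coordinates $(t,x',y)$, the limit satisfies
\begin{equation}\label{A5}
\partial_t\phi=\kappa y\Delta\phi+\partial_y\phi,\qquad y|D^2\phi|\le C(y^\alpha+y^{-\alpha})\qquad\text{on }\{y>0,\ t\le0\},
\end{equation}
and $D^2\phi\not\equiv0$. We obtain a contradiction by showing that \eqref{A5} forces $\phi$ to be affine.

\emph{Step 2: a Liouville theorem.} Let $\partial,\partial'$ be two derivatives in the variables $(t,x')$. Let $\chi$ be a test function of these variables, supported in $t>0$. The function $V=\chi*\partial\partial'\phi$ solves the equation in \eqref{A5}. Moving derivatives onto $\chi$, we find
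\[
|V|+|\partial_yV|+|\partial_y^2V|\le C(y^{\alpha-1}+y^{-\alpha-1}).
\]
Integrating from $y=1$, we get $|\partial_yV|\le Cy^{-\alpha}$ for $y\le1$. Hence $V$ is bounded and continuous up to $y=0$. It also tends to $0$ uniformly as $y\to\infty$.

The function $\Gamma(t,y)=t^{-1/\kappa}e^{-y/(\kappa t)}$ is a solution. Fix $\vartheta$ with $(1-1/\kappa)_+<\vartheta<1-\alpha$, so that $y^\vartheta$ is a subsolution. Given $a>0$, choose $C_a$ such that $V\le a+C_a\Gamma(1,y)$ everywhere. For $T,b>0$, consider on $[-T,0]$ the function
\[
V-a-C_a\Gamma(t+T+1,y)+b\Big(y^\vartheta-e^{C(t+T)}(y+\jap{x'})\Big).
\]
For large $C$, it is a strict subsolution. It is nonpositive at $t=-T$ and tends to $-\infty$ at spatial infinity. It is strictly increasing in $y$ near $y=0$, because $\vartheta-1<-\alpha$. It therefore has no positive maximum. Letting $b\to0$, then $T\to\infty$, and then $a\to0$, we get $V\le0$. The same holds for $-V$, so $V=0$.

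It follows that $\phi=\mathsf a(y)\cdot(t,x')+\mathsf b(y)$. The bound on $\partial_y^2\phi$ gives $\mathsf a''=0$, and the equation then gives $\mathsf a'=0$. Finally, $\kappa y\mathsf b''+\mathsf b'$ is constant, so $\mathsf b''$ is a multiple of $y^{-1-1/\kappa}$. Since $\alpha<1/\kappa$, \eqref{A5} forces $\mathsf b''=0$. Thus $\phi$ is affine. \qed

\subsection{Proof of Lemma \ref{rigid}}
We compare $g$ with its translates, as is done for almost planar reaction-diffusion fronts in \cite{BH}. Let $\zeta\in\R^{1+d}$ satisfy $\zeta\cdot(1,e)>0$. Choose $\Lambda>0$ such that $\zeta\cdot Dg>0$ on $\{g\ge\Lambda\}$. If $g(z)\ge\Lambda$, then $g$ increases along the segment from $z$ to $z+\zeta$.

Put $N=g^{1/\kappa}$ and $p=(N-N(\cdot+\zeta))_+$, at all times at which both terms are defined. Then $p=0$ wherever $g\ge\Lambda$. Apply Kato's inequality to $g_n^{1/\kappa}$ and its translate, and pass to the limit. This gives
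\[
\partial_tp\le\Delta\tilde p,\qquad 0\le\tilde p\le\kappa\Lambda p,\qquad 0\le p\le\Lambda^{1/\kappa}.
\]
For $k>0$, the weight $\phi=e^{-\jap{kx}}$ satisfies $|\Delta\phi|\le Ck^2\phi$. At time $-T$, the function $p$ vanishes for $|x|<T/2-K$. By Gronwall's lemma,
\[
\int p(t)\phi\,dx\le e^{C\Lambda k^2T}\int p(-T)\phi\,dx\le C_{k,\Lambda,K}\,e^{C\Lambda k^2T-kT/4}.
\]
Taking $k$ small and letting $T\to\infty$, we obtain $p=0$.

Thus $g(z+\zeta)\ge g(z)$ whenever $\zeta\cdot(1,e)>0$. By continuity, $g$ depends only on the variable $t+e\cdot x$, and it vanishes when this variable is very negative. The equation becomes $N'=(P(N))''$. Integrating once gives $N=(P(N))'$, that is, $N=Ng'$ on $\{g>0\}$. Hence $g'=1$ there. \qed

\end{document}
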